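\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccot}{arccot}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mgen}{\Sigma^{\mathcal{G}}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\dto}{\xrightarrow{\ \mathcal{D}\ }}

\begin{document}

\title[Non-universality of the nodal count distribution]{Non-universality of the nodal count distribution in large metric graphs}
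\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nodal surplus of a Laplacian eigenfunction on a metric graph is an integer between $0$ and the first Betti number $\beta$. Alon, Band and Berkolaiko conjectured that its distribution becomes Gaussian along every sequence of graphs with $\beta\to\infty$. We disprove this conjecture. For the complete bipartite graphs $K_{3,n}$, with any rationally independent lengths, the limit is a non-Gaussian mixture of centered normal laws. A single sequence of planar cubic graphs realizes every such mixture with variances in a certain interval. We also show that the variance can exceed the proposed bound $\beta/4$. In the positive direction, we determine when the conjecture holds for graphs with bounded $2$-edge-connected components, and we prove it for graphs with few vertices on cycles.
\end{abstract}

\maketitle
\tableofcontents

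\section{Introduction}

By Sturm's theorem, the $n$-th eigenfunction of an interval has $n-1$ interior zeros. On a metric graph with first Betti number $\beta$, a generic $n$-th eigenfunction has between $n-1$ and $n-1+\beta$ zeros \cite{GSW,Ber}. The excess over $n-1$ is called the \emph{nodal surplus}. Following the proposal of \cite{BGS} to study nodal counts statistically, Gnutzmann, Smilansky and Weber \cite{GSW} suggested that on large, well connected graphs the nodal count has Gaussian fluctuations.

Alon, Band and Berkolaiko \cite{ABB18} proved that for rationally independent edge lengths the nodal surplus has a well-defined distribution, symmetric about $\beta/2$, and that this distribution is binomial when the cycles of the graph are disjoint. In \cite{ABB} they conjectured a Gaussian limit for \emph{every} sequence of graphs with $\beta\to\infty$ and every choice of such lengths. They proved this for stowers and mandarins, and tested it numerically on several other families. The conjecture is presented as open in the 2026 survey \cite[Sec.~4.3.1]{BG}.

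A parallel question for signed discrete graphs was raised in \cite{AG23} and answered for disjoint cycles in \cite{AG25}. In the version where one averages over the label of the eigenvalue, Alon, Mikulincer and Urschel \cite{AMU} refuted it. In the discrete setting the mean of the surplus depends on the label, so that pooling the labels produces a mixture; see also the discussion in \cite{ABG}. On a metric graph a symmetry fixes the mean at $\beta/2$, and this source of counterexamples is absent.

This paper makes three contributions. First, we show that the conjecture is false for metric graphs as well. It fails for $K_{m,n}$ with fixed $m\ge3$, whatever the lengths (Theorem~\ref{thm:bipartite}), and for planar cubic graphs with almost equal lengths (Theorem~\ref{thm:cubic}). Second, we determine the limiting behavior for two large classes, which together contain all the graphs for which the conjecture was proved in \cite{ABB18,ABB} (Theorems~\ref{thm:small} and \ref{thm:few}). Third, we disprove the bound $\var(\sigma)\le\beta/4$ proposed in \cite{ABB} (Theorem~\ref{thm:variance}).

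The reason for the failure is easy to describe. In our examples the surplus is a sum of many small symmetric contributions, as anticipated in \cite{ABB}. However, the variance of each contribution depends on how the eigenfunction enters the corresponding piece of the graph. This may be governed by a single quantity that is common to all the pieces and remains random as the graph grows. In $K_{m,n}$ it is the vector of values at the $m$ vertices of high degree. In a chain it is the place where the eigenfunction is concentrated. The limit is then a normal law with a random variance.

\section{Definitions and preliminaries}

Graphs are finite and connected, with $V$ vertices and $E\ge2$ edges, and $\beta=E-V+1$. Loops and multiple edges are allowed. A \emph{tail} is an edge incident to a vertex of degree one, and a \emph{bridge} is an edge whose removal disconnects the graph. Deleting all bridges leaves the $2$-edge-connected components, some of which may be single vertices. We call them simply \emph{components}. Their Betti numbers $\beta(B)$ add up to $\beta$. A \emph{bundle} is a maximal set of edges with the same endpoints.

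As in \cite{ABB}, a graph $\Gamma$ whose spectrum we study has no vertices of degree two. Given edge lengths $\ell_e>0$, we consider the Laplacian with Neumann--Kirchhoff vertex conditions \cite{BK}. An eigenfunction is \emph{generic} if its eigenvalue is simple and it vanishes at no vertex. If the $n$-th eigenfunction is generic, its nodal surplus is its number of zeros minus $n-1$. The lengths are always assumed to be rationally independent. Each value of the surplus then has a limiting frequency among the generic eigenfunctions \cite[Thm.~2.1]{ABB18}, and $\sigma$ denotes a random variable with this distribution.

We use the description of $\sigma$ that comes from the method of Barra and Gaspard \cite{BaGa}. Regard a point $\kappa\in\T^E=(\R/2\pi\mathbb{Z})^E$ as a vector of lengths in $(0,2\pi]$; its entries are called \emph{phases}. The \emph{secular manifold} $\Sigma$ consists of those $\kappa$ for which $1$ is an eigenvalue. Let $\mgen\subset\Sigma$ be the subset on which the corresponding eigenfunction is generic, and let $\bsigma(\kappa)$ be the surplus of this eigenfunction. Put $c_e=1$ if $e$ is a loop and $c_e=2$ otherwise.

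\begin{prop}[{\cite[Prop.~6.1, Thm.~6.4, Lem.~6.7 and its proof]{ABB}, see also \cite{CdV}}]\label{prop:ABB}
Fix an edge $e$ and let the phases $\kappa_g$, $g\ne e$, be independent and uniform. Almost surely there are exactly $c_e$ values of $\kappa_e$ with $\kappa\in\mgen$, and if $e$ is not a loop there are no other values with $\kappa\in\Sigma$. Choose one of these values uniformly and set $\omega_e:=\bsigma(\kappa)$. Then
\begin{equation}\label{eq:mixture}
P(\sigma=s)=\sum_e p_e\,P(\omega_e=s),\qquad p_e:=\frac{c_e\ell_e}{\sum_g c_g\ell_g}.
\end{equation}
Each $\omega_e$ is symmetric about $\beta/2$. Edges related by an automorphism of $\Gamma$ give the same distribution.
\end{prop}

In this construction $\sin\kappa_e\neq0$ almost surely. Indeed, if $e$ is a loop, then $\kappa_e=0$ gives an eigenfunction supported on the loop, and $\kappa_e=\pi$ forces a zero at its vertex. If $e$ is not a loop and $\kappa_e\in\{0,\pi\}$, the values and derivatives at the two ends of $e$ agree up to a common sign. The other phases, some of them shifted by $\pi$, then lie on the secular manifold of the graph with $e$ contracted, which is a null set.

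Throughout, $\cN$ is a standard normal variable independent of everything else, and ``Cauchy'' means standard Cauchy. For a real quadratic form, $\ind$ is the number of negative eigenvalues, and $\sig$ is the number of positive eigenvalues minus the number of negative ones. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{The conjecture and main results}

\begin{conjecture}[{\cite[Conj.~3.1]{ABB}}]\label{conj}
For every sequence of graphs with $\beta\to\infty$ and every choice of rationally independent lengths,
\begin{equation}\label{eq:conj}
\frac{\sigma-\beta/2}{\sqrt{\var(\sigma)}}\dto\cN,
\end{equation}
and $\beta/C\le\var(\sigma)\le C\beta$ for all large $\beta$.
\end{conjecture}

\subsection{Counterexamples}
If $W>0$ is a bounded random variable, then $\sqrt{W/\EE W}\,\cN$ has variance $1$ and fourth moment $3\,\EE W^2/(\EE W)^2$. It is therefore Gaussian only if $W$ is constant.

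\begin{thm}\label{thm:bipartite}
Fix $m\ge3$. There is a non-constant random variable $W_m$ with values in $(0,\frac14)$ such that for the complete bipartite graphs $K_{m,n}$, $n\to\infty$, with arbitrary rationally independent lengths,
\[
\frac{\sigma-\beta/2}{\sqrt\beta}\dto\sqrt{W_m}\,\cN
\qquad\text{and}\qquad
\frac{\var(\sigma)}{\beta}\to\EE W_m .
\]
In particular, Conjecture~\ref{conj} is false.
\end{thm}

The variable $W_m$ is given in \eqref{eq:Wm}. These graphs are simple, edge transitive and $m$-connected, so none of these properties rescues the conjecture. Nor does a bound on the degrees.

\begin{thm}\label{thm:cubic}
There are simple planar $3$-regular graphs $\Gamma_n$ with $\beta\to\infty$, and constants $0<w_-<w_+$, with the following properties.
\begin{enumerate}
\item For every random variable $W$ with values in $[w_-,w_+]$ there are rationally independent lengths for which $(\sigma-\beta/2)/\sqrt\beta\dto\sqrt W\,\cN$ and $\var(\sigma)/\beta\to\EE W$.
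\item If $\max_e\ell_e/\min_e\ell_e\to1$, these limits hold with $W$ uniform on $[w_-,w_+]$. If this ratio is bounded, \eqref{eq:conj} fails along every subsequence.
\end{enumerate}
\end{thm}

\subsection{Two classes of graphs with known limits}
The graphs $\Gamma_n$ are concatenations of small graphs, a class mentioned in \cite[Rem.~3.5]{ABB}. For this class we give a complete answer. It includes the graphs with disjoint cycles whose cycles have boundedly many edges.

\begin{thm}\label{thm:small}
For every $M$ there is a constant $C$ with the following property. Suppose that each component of $\Gamma$ has at most $M$ edges and that $\beta\ge C$. Then $\beta/C\le\var(\sigma)\le C\beta$, and
\begin{equation}\label{eq:small}
\sup_{t\in\R}\Big|P(\sigma\le t)-\sum_e p_e\,P\Big(\tfrac\beta2+\sqrt{\var(\omega_e)}\,\cN\le t\Big)\Big|\le\frac C{\sqrt\beta}.
\end{equation}
Along a sequence of such graphs, \eqref{eq:conj} holds if and only if
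\begin{equation}\label{eq:criterion}
\sum_e p_e\,\big|\var(\omega_e)-\var(\sigma)\big|=o(\beta).
\end{equation}
The same is true if components of any size are allowed when they have Betti number one.
\end{thm}

The last sentence of the theorem covers all graphs with disjoint cycles. Stowers and mandarins, treated in \cite[Thm.~3.4]{ABB}, are the case $r=1$ of the next result.

\begin{thm}\label{thm:few}
Consider a sequence of graphs in which the edges that are not bridges form $r=o(\sqrt\beta/\log\beta)$ bundles. Then, for arbitrary rationally independent lengths, \eqref{eq:conj} holds and $\var(\sigma)/\beta\to\frac14$. In particular, this is so if only $o(\beta^{1/4}/\sqrt{\log\beta})$ vertices lie on cycles.
\end{thm}

\subsection{The variance}
On the basis of their experiments, the authors of \cite[Sec.~3.4.2]{ABB} proposed that the binomial value $\beta/4$ bounds the variance for all graphs. This fails even asymptotically.

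\begin{thm}\label{thm:variance}
There are a constant $w>\frac14$ and a sequence of graphs of growing $\beta$ such that $\var(\sigma)/\beta\to w$ for arbitrary rationally independent lengths.
\end{thm}

\begin{rem}
We do not decide whether the bounds $\beta/C\le\var(\sigma)\le C\beta$ hold for all graphs. They hold in every family considered here. We also do not determine the limit for complete graphs, which lie outside the range of Theorem~\ref{thm:few}.
\end{rem}

\section{The nodal surplus as a signature}\label{sec:signature}

In this section we express $\bsigma$ through the vertex values of the eigenfunction, and we split $\omega_e$ into independent terms along the bridges. A decomposition into local surpluses was introduced in \cite{ABB18}, using magnetic Hessians. We use Gaussian elimination instead, which gives the joint distribution of the terms.

\subsection{The vertex form}
For an edge $g=uv$ with $\sin\kappa_g\ne0$ and a vector $x\in\R^V$, let
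\[
q_g(x):=(x_u^2+x_v^2)\cot\kappa_g-\frac{2x_ux_v}{\sin\kappa_g},\qquad
\epsilon_g(x):=\sgn(x_ux_v\sin\kappa_g).
\]
The number $q_g(x)$ equals $\int_g(f'^2-f^2)$, where $f$ solves $-f''=f$ on $g$ with boundary values $x_u,x_v$. Thus $Q:=\sum_g q_g$ is the quadratic form of the Dirichlet-to-Neumann matrix \cite{BK}. Its kernel consists of the vertex values of the eigenfunctions with eigenvalue $1$.

\begin{lem}\label{lem:formula}
Let $\kappa\in\mgen$ have $\sin\kappa_g\ne0$ for all $g$, and let $x$ span $\ker Q$. Then
\begin{equation}\label{eq:formula}
2\bsigma(\kappa)-\beta=\sig Q-\sum_g\epsilon_g(x).
\end{equation}
\end{lem}

\begin{proof}
Let $k$ be the number of edges with $\kappa_g>\pi$. With respect to the form $\int(f'^2-f^2)$, the space $H^1$ of the graph is the orthogonal sum of the functions vanishing at all vertices and the edgewise solutions of $-f''=f$. Hence there are $k+\ind Q$ eigenvalues below $1$.

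An edge with $\kappa_g<\pi$ carries one zero if $x_ux_v<0$ and none otherwise. An edge with $\kappa_g>\pi$ carries one zero if $x_ux_v<0$ and two otherwise. So there are $k+\#\{g:\epsilon_g=-1\}$ zeros, and
\[
\bsigma=\#\{g:\epsilon_g=-1\}-\ind Q.
\]
Now substitute $2\#\{g:\epsilon_g=-1\}=E-\sum_g\epsilon_g$ and $2\ind Q=V-1-\sig Q$.
\end{proof}

We will repeatedly \emph{eliminate} a set of variables on which a form is non-degenerate, that is, pass to the Schur complement. The signature of the form is the signature of the eliminated block plus that of the complement. Kernel vectors restrict to kernel vectors of the complement.

\subsection{Splitting along bridges}
Fix the edge $e$. Every component $B$ that does not contain $e$ is reached from $e$ through a unique bridge, possibly $e$ itself. The endpoint $o$ of this bridge in $B$ is the \emph{root} of $B$. The other bridges at $B$ are \emph{outgoing}. If $e$ lies in a component, all bridges at that component are outgoing.

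Give the edges of $B$ independent uniform phases, and give each outgoing bridge $g$ an independent Cauchy variable $\zeta_g$. With $u(g)$ denoting the endpoint of $g$ in $B$, put
\[
Q_B(x):=\sum_{g\in B}q_g(x)+\sum_{g\text{ outgoing}}\zeta_g\,x_{u(g)}^2 .
\]
Let $Q_B^\circ$ be the restriction of $Q_B$ to $\{x_o=0\}$, and let $x^B$ be the critical point of $Q_B$ on $\{x_o=1\}$. Define
\begin{equation}\label{eq:XB}
X_B:=\frac12\Big(\sig Q_B^\circ-\sum_{g\in B}\epsilon_g(x^B)\Big).
\end{equation}
Almost surely $Q_B^\circ$ is non-degenerate and $x^B$ has no zero entry. Indeed, these conditions say that certain rational functions of the $\tan(\kappa_g/2)$ and $\zeta_g$ do not vanish. They hold when all $\zeta_g=0$ and all $\kappa_g$ equal a small $\delta>0$, since $\delta Q_B$ is then close to the form of the combinatorial Laplacian. If $B$ has no edges, then $X_B=0$.

\begin{lem}\label{lem:split}
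We have
\[
\omega_e-\frac\beta2=\sum_{B\not\ni e}X_B+R_e,
\]
where the $X_B$ are independent, symmetric, and distributed as in \eqref{eq:XB}. Moreover, $X_B+\beta(B)/2\in\{0,\dots,\beta(B)\}$. If $e$ is a bridge, then $R_e=0$. If $e$ lies in a component $B_0$, then $2R_e=\sig Q_{B_0}-\sum_{g\in B_0}\epsilon_g(x)$ and $|R_e|\le\beta(B_0)/2$.
\end{lem}

\begin{proof}
We eliminate the components one at a time, starting from those farthest from $e$. Suppose that the part of the graph beyond each outgoing bridge $g$ of $B$, together with $g$, has been replaced by a term $\zeta_gx_{u(g)}^2$. Eliminating the non-root vertices of $B$ contributes $\sig Q_B^\circ$ to the signature and leaves a term $\Lambda x_o^2$. The kernel vector is proportional to $x^B$ on $B$. So these vertices and the edges of $B$ contribute $2X_B$ to \eqref{eq:formula}.

Let $g=uo\neq e$ be the bridge leading to $B$. The coefficient of $x_o^2$ is now $\cot\kappa_g+\Lambda$, and
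\[
x_o=\frac{x_u}{\sin\kappa_g\,(\cot\kappa_g+\Lambda)}.
\]
Hence $\epsilon_g=\sgn(\cot\kappa_g+\Lambda)$, and the contributions of $o$ and $g$ to \eqref{eq:formula} cancel. Eliminating $x_o$ leaves $\zeta_gx_u^2$, where
\begin{equation}\label{eq:zeta}
\zeta_g=\frac{\Lambda\cot\kappa_g-1}{\cot\kappa_g+\Lambda}=\cot(\kappa_g+\arccot\Lambda).
\end{equation}
Since $\Lambda$ depends only on the phases beyond $g$, the substitution $\kappa_g\mapsto\kappa_g+\arccot\Lambda$, made for all bridges $g\neq e$, is triangular and preserves the uniform measure. So the $\zeta_g$ are independent Cauchy variables, independent of the phases of the non-bridge edges other than $e$. Different $X_B$ depend on disjoint sets of these variables. Reversing the signs of all phases and all $\zeta_g$ reverses the sign of $X_B$.

If $e=uv$ is a bridge, the form left at the end has two variables and kernel vector $(x_u,x_v)$. It equals $y\mapsto\frac{x_ux_v}{\sin\kappa_e}(y_u/x_u-y_v/x_v)^2$, so its signature cancels $\epsilon_e$. Otherwise the form left at the end is $Q_{B_0}$.

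Finally, write $x=x^B$. For every $y$ with $y_o=0$, the equations satisfied by $x$ give
\[
Q_B(y)=\sum_{g=uv\in B}\frac{x_ux_v}{\sin\kappa_g}\Big(\frac{y_u}{x_u}-\frac{y_v}{x_v}\Big)^2 .
\]
Thus $Q_B^\circ$ is the restriction of a diagonal form of signature $\sum_{g\in B}\epsilon_g$ to a subspace of codimension $\beta(B)$. This gives $|X_B|\le\beta(B)/2$, and the bound on $R_e$ follows in the same way. As in Lemma~\ref{lem:formula},
\begin{equation}\label{eq:integer}
X_B+\beta(B)/2=\#\{g\in B:\epsilon_g=-1\}-\ind Q_B^\circ,
\end{equation}
which is an integer.
\end{proof}

The cancellation along bridges is the mechanism of Fiedler's theorem for trees \cite{Fie}. The reproduction of the Cauchy law in \eqref{eq:zeta} is familiar from Lloyd's model \cite{Llo} and from star graphs \cite{KMW}.

\subsection{A root and two further vertices}
The following computation will be used twice. The critical point of
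\begin{equation}\label{eq:three}
D_ux_u^2+D_vx_v^2-2t\,x_ux_v-2a\,x_u-2b\,x_v
\end{equation}
is
\begin{equation}\label{eq:solution}
x_u=\frac{D_va+tb}{\Delta},\qquad x_v=\frac{ta+D_ub}{\Delta},\qquad\Delta:=D_uD_v-t^2.
\end{equation}
Put $\alpha:=|D_va/b|$ and $\gamma:=|D_ub/a|$, so that $\alpha\gamma=|D_uD_v|$. The sign of each numerator is the sign of its larger term. Therefore the average of $\sgn(ab\,x_ux_v)$ over the two signs of $b$ equals
\begin{equation}\label{eq:average}
\begin{cases}
\sgn(D_uD_v)&\text{if }|t|<\min(\alpha,\gamma),\\
1&\text{if }|t|>\max(\alpha,\gamma),\\
0&\text{if $|t|$ lies strictly between $\alpha$ and $\gamma$.}
\end{cases}
\end{equation}

\section{Complete bipartite graphs -- proof of Theorem~\ref{thm:bipartite}}

Write $n=N+1$, so that $\beta=(m-1)N$. We call the $m$ vertices of degree $n$ \emph{hubs} and label them $1,\dots,m$. Each of the other vertices is the center of a star with $m$ edges; we number the stars $0,\dots,N$. The graph is edge transitive, so $\sigma$ has the distribution of $\omega_e$, where $e$ joins hub $1$ to the center of star $0$.

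\subsection{The contribution of one star}
For a star with phases $\kappa_1,\dots,\kappa_m$, put
\[
a_u:=\frac1{\sin\kappa_u},\qquad d_u:=\cot\kappa_u,\qquad D:=\sum_u d_u .
\]
If $x\in\R^m$ is the vector of values at the hubs, the value at the center is $\langle a,x\rangle/D$. Eliminating the center leaves the form with matrix
\[
\Lambda:=\diag(d)-\frac{aa^T}{D}.
\]
The center and the $m$ edges contribute $2F(x)$ to \eqref{eq:formula}, where
\[
F(x):=\frac{\sgn D}2\Big(1-\sgn\langle a,x\rangle\sum_u\sgn(a_ux_u)\Big).
\]
We consider $F$ on $\Omega:=\{x\in\R^m:x_u\ne0\text{ for all }u\}$. It is invariant under rescaling of $x$. Reversing the signs of the phases changes the signs of $F$ and $\Lambda$, so $\EE F(x)=0$. Let
\[
\vv(x):=\frac{\EE F(x)^2}{m-1}.
\]

\begin{lem}\label{lem:v}
The function $\vv$ is continuous on $\Omega$, takes values in $(0,\frac14)$, and has supremum $\frac14$. In particular, it is not constant.
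\end{lem}

\begin{proof}
Continuity holds because $\langle a,x\rangle\ne0$ almost surely. Positivity holds because $F(x)\neq0$ when all $a_ux_u$ are positive. Given the $|a_u|$, the signs $\eta_u:=\sgn(a_ux_u)$ are independent and uniform, and $f(\eta):=\sgn\langle a,x\rangle$ is an odd monotone function of them. Expanding the square gives
\[
4\,\EE F(x)^2=m+1-2I(x),\qquad I(x):=\EE\Big[f\sum_u\eta_u\Big].
\]
For a monotone $f$ with values $\pm1$, the average of $f\sum_u\eta_u$ over $\eta$ is the total influence $\sum_A|A|\hat f(A)^2$, where $\hat f$ denotes the Fourier--Walsh coefficients \cite[Ch.~2]{OD}. Since $f$ is odd, this is at least $1$, with equality only if $f=\eta_u$ for some $u$.

With positive probability the numbers $|a_ux_u|$ are almost equal. As $m\ge3$, none of them then exceeds the sum of the others, and $f$ is not of this form. Hence $I(x)>1$ and $\vv(x)<\frac14$. As $x\to(1,0,\dots,0)$ we have $P(f=\eta_1)\to1$, so $I(x)\to1$ and $\vv(x)\to\frac14$.
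\end{proof}

Let $(F_i,\Lambda_i)$, $1\le i\le N$, belong to the stars $1,\dots,N$. These pairs are independent and identically distributed. Set
\[
G_N(x):=\frac1{\sqrt N}\sum_{i=1}^NF_i(x),\qquad L_N:=\frac1N\sum_{i=1}^N\Lambda_i .
\]
Let $\xi_N\in\Omega$ be $N$ times the vector of hub values of the eigenfunction, normalized to equal $1$ at the center of star $0$. After the $N$ eliminations only $m+1$ vertices and $m$ edges remain, so Lemma~\ref{lem:formula} gives
\begin{equation}\label{eq:bip}
\big|\omega_e-\beta/2-\sqrt N\,G_N(\xi_N)\big|\le m .
\end{equation}

\begin{prop}\label{prop:joint}
The pair $(G_N,\xi_N)$ converges in distribution in $\ell^\infty(\Omega)\times\R^m$ to a pair $(G,\xi)$ with the following properties. The process $G$ is centered Gaussian, has continuous paths on $\Omega$, and has the covariance of $F$. The vector $\xi$ is independent of $G$, has a density, and has full support in $\R^m$. Moreover, $\sup_N\EE\sup_x|G_N(x)|^4<\infty$.
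\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
By Proposition~\ref{prop:joint} and the continuous mapping theorem, $G_N(\xi_N)\dto G(\xi)$, and the second moments converge. By independence, $G(\xi)/\sqrt{m-1}$ is distributed as $\sqrt{W_m}\,\cN$, where
\begin{equation}\label{eq:Wm}
W_m:=\vv(\xi).
\end{equation}
Lemma~\ref{lem:v} and the full support of $\xi$ show that $W_m$ is not constant. The theorem now follows from \eqref{eq:bip}.
\end{proof}

\subsection{The values at the hubs}
It remains to prove Proposition~\ref{prop:joint}. The matrices $\Lambda_i$ have heavy tails, so their sum stays random after normalization. The same phenomenon underlies the failure of quantum ergodicity for star graphs \cite{KMW,BKW}.

\begin{lem}\label{lem:stable}
We have $P(\|\Lambda\|>s)\le m/s$ for $s>0$. There is a norm $\Psi$ on the real symmetric $m\times m$ matrices such that
\begin{equation}\label{eq:Psi}
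N\big(1-\EE e^{i\tr(T\Lambda)/N}\big)\to\Psi(T)
\end{equation}
for every such matrix $T$. Consequently $L_N\dto L$, where $\EE e^{i\tr(TL)}=e^{-\Psi(T)}$. The random matrix $L$ has a density and full support.
\end{lem}

\begin{proof}
Almost surely the $d_u$ are distinct. Since $a$ has no zero entry, the rank one perturbation $\Lambda$ of $\diag(d)$ has simple eigenvalues $\cot\theta_j$. Let $\psi_j$ be orthonormal eigenvectors. The solution of $-f''=f$ on the star with boundary values $\psi_j\sin\theta_j$ has outward derivatives $\psi_j\cos\theta_j$. Prolonging every edge by $t$ replaces $\theta_j$ by $\theta_j+t$ in these data. A common shift of the phases preserves their distribution, so $\Lambda$ is distributed as
\[
\sum_j\cot(\theta_j+t)\,\psi_j\psi_j^T,
\]
with $t$ uniform and independent of the $\theta_j$ and $\psi_j$. This gives the tail bound.

Put $\tau_j:=\langle\psi_j,T\psi_j\rangle$. The function $t\mapsto\sum_j\tau_j\cot(\theta_j+t)$ has distinct simple poles with residues $\tau_j$, and
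\[
\frac1\pi\int_\R\Big(1-\cos\frac{\tau}{Ns}\Big)ds=\frac{|\tau|}N .
\]
Localizing near the poles, we obtain
\[
\frac N\pi\int_0^\pi\Big(1-\cos\Big(\frac1N\sum_j\tau_j\cot(\theta_j+t)\Big)\Big)dt\to\sum_j|\tau_j| .
\]
The left side is bounded by a constant depending only on $T$ and $m$, because the integrand is at most $C\sum_j\min(1,N^{-2}\cot^2(\theta_j+t))$. Since $\Lambda$ is symmetric in distribution, dominated convergence gives \eqref{eq:Psi} with the seminorm $\Psi(T):=\EE\sum_j|\tau_j|$.

If $\Psi(T)=0$, then $\tr(T\Lambda)$ vanishes identically. Using $a_u^2=1+d_u^2$, this reads
\[
D\sum_uT_{uu}d_u-\sum_uT_{uu}(1+d_u^2)=2\sum_{u<v}T_{uv}a_ua_v .
\]
The sign of any $a_u$ can be changed without changing $d$, so $T$ is diagonal. The coefficient of $d_ud_v$ then gives $T_{uu}+T_{vv}=0$ for all $u\ne v$. As $m\ge3$, we get $T=0$. Thus $\Psi$ is a norm, $e^{-\Psi}$ is integrable, and $L$ has a density.

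Finally, a convex combination of two independent copies of $L$ is distributed as $L$, so the support of $L$ is convex. Every non-zero linear functional of $L$ is a non-zero multiple of a Cauchy variable, so the support lies in no half-space. It is therefore the whole space.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:joint}]
We use the following standard facts \cite[Thms.~2.5.2, 2.6.7 and 2.14.1]{VW}. Consider a class of functions obtained by applying one bounded function to the signs of a fixed number of functions, each ranging over a finite-dimensional vector space. Such a class has polynomial uniform covering numbers. Hence its empirical process converges in $\ell^\infty$ to a Gaussian process whose paths are continuous in the $L^2$ metric, and the supremum of the empirical process has bounded moments of every order. The class $\{F(x)\}_{x\in\Omega}$ is of this kind, and $x\mapsto F(x)$ is continuous from $\Omega$ to $L^2$. This gives $G_N\dto G$ and the moment bound.

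Next we show that $(G_N,L_N)\dto(G,L)$ with $G$ and $L$ independent. Let $A$ be a finite linear combination of the variables $F(x)$; it is bounded. By the tail bound,
\[
\EE\big|(e^{iA/\sqrt N}-1)(e^{i\tr(T\Lambda)/N}-1)\big|\le\frac C{\sqrt N}\,\EE\min\Big(1,\frac{\|\Lambda\|}N\Big)=O\Big(\frac{\log N}{N^{3/2}}\Big).
\]
Therefore
\[
\EE e^{iA/\sqrt N+i\tr(T\Lambda)/N}=1-\frac1N\Big(\frac{\EE A^2}2+\Psi(T)\Big)+o(1/N).
\]
Taking the $N$-th power proves the joint convergence of the finite-dimensional distributions. Tightness holds for each of the two coordinates, and hence for the pair.

Now let $a$, $d$ and $\kappa_u$ refer to star $0$, so that $\kappa_e=\kappa_1$. The kernel equations at the hubs and at the center of this star are
\begin{equation}\label{eq:kernel}
L_N\,y+\frac1N\diag(d)\,y=a,\qquad\sum_ud_u=\frac1N\langle a,y\rangle,
\end{equation}
and $y=\xi_N$ solves them. We regard $(\kappa_1,y)$ as the unknowns. If $1/N$ is replaced by $0$ and $L_N$ by an invertible matrix $L$, there are two solutions. They are $y=L^{-1}a^*$, where
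\[
a^*:=\Big(\pm\sqrt{1+(d_2+\dots+d_m)^2},\;a_2,\dots,a_m\Big),
\]
and the two values of $\kappa_1$ differ by $\pi$. The Jacobian at each solution is block triangular and invertible. By the implicit function theorem, both solutions persist for large $N$, uniformly for $(L,\kappa_2,\dots,\kappa_m)$ in compact sets on which $L$ is invertible and the $\sin\kappa_u$ are non-zero.

By Lemma~\ref{lem:stable}, the data lie in such a compact set with probability arbitrarily close to one. By Proposition~\ref{prop:ABB}, the two solutions then account for both admissible values of $\kappa_e$. Hence $\xi_N-L_N^{-1}a^*\to0$ in probability, where the sign in $a^*$ is a fair coin and $a^*$ is independent of the stars $1,\dots,N$. This proves the convergence, with
\[
\xi:=L^{-1}a^*
\]
independent of $G$. For fixed $a^*\ne0$, the map $L\mapsto L^{-1}a^*$ is a submersion of the invertible symmetric matrices onto $\R^m\setminus\{0\}$. So $\xi$ has a density and full support.
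\end{proof}

\section{Small components and cubic chains -- proof of Theorems~\ref{thm:small} and \ref{thm:cubic}}

\subsection{Graphs with small components}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Constants in this proof depend only on $M$. Fix $e$, and let $B\not\ni e$ be a component with $\beta(B)\ge1$. We claim that
\begin{equation}\label{eq:varB}
c\,\beta(B)\le\var(X_B)\le M\beta(B)/4 .
\end{equation}
The upper bound follows from $|X_B|\le\beta(B)/2$. If $\beta(B)=1$, then $X_B=\pm\frac12$ by Lemma~\ref{lem:split}, whatever the size of $B$, and the lower bound is clear. Otherwise $B$ has at most $M$ edges and at most $M$ vertices. Write
\[
q_g(x)=\frac{(x_u-x_v)^2}{\sin\kappa_g}-(x_u^2+x_v^2)\tan\frac{\kappa_g}2 .
\]
Consider the event that all phases of $B$ lie in $(0,\delta)$ and that, at each vertex, the sum of the $\zeta_g$ is non-negative. Its probability is at least $(\delta/4\pi)^M$. If $\delta=\delta(M)$ is small, then on this event $Q_B^\circ$ is positive definite with non-positive off-diagonal entries. Its inverse has non-negative entries, so $x^B>0$. By \eqref{eq:integer}, $X_B=-\beta(B)/2$. This proves \eqref{eq:varB}.

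By Lemma~\ref{lem:split}, $\omega_e-\beta/2$ differs by at most $M/2$ from a sum of independent centered variables bounded by $M/2$. By \eqref{eq:varB}, the variance of this sum lies between $c(\beta-M)$ and $C\beta$. The standard deviations of the sum and of $\omega_e$ differ by at most $M/2$. Thus $\var(\omega_e)$ is of order $\beta$, and the Berry--Esseen theorem gives
\[
\sup_t\Big|P(\omega_e\le t)-P\Big(\tfrac\beta2+\sqrt{\var(\omega_e)}\,\cN\le t\Big)\Big|\le\frac C{\sqrt\beta}.
\]
Averaging with \eqref{eq:mixture} gives \eqref{eq:small}. It also gives the variance bounds, since $\var(\sigma)=\sum_ep_e\var(\omega_e)$.

Choose $e$ with probability $p_e$ and let $U:=\var(\omega_e)/\var(\sigma)$. This variable has mean $1$ and lies in a fixed compact subset of $(0,\infty)$. If $U\dto U_\infty$ along a subsequence, then by \eqref{eq:small} the left side of \eqref{eq:conj} converges to $\sqrt{U_\infty}\,\cN$. This limit is Gaussian only if $U_\infty=1$. So \eqref{eq:conj} holds if and only if $\EE|U-1|\to0$, which is \eqref{eq:criterion}.
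\end{proof}

\subsection{A component whose variance depends on its root}
Let $\Theta$ consist of two vertices $u,v$ joined by three paths: a single edge, a path $u,w,v$, and a path $u,z_0,z_1,\dots,z_{2k},v$. Its Betti number is $2$. Take $z_r$ as the root, and put one outgoing bridge at $w$ and at each $z_j$, $j\ne r$. Let $\vartheta_r$ be the variance of the resulting variable $X_\Theta$.

\begin{prop}\label{prop:theta}
If $k$ is large enough, then $\vartheta_k<\vartheta_0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Fix such a $k$. Take $n$ copies of $\Theta$, and join $z_k$ in the $i$-th copy to $z_0$ in the $(i+1)$-th by a bridge. Join each of the $2kn+2$ remaining vertices of degree two by a bridge to its own \emph{cap}. A cap is a copy of $K_4$ with one edge subdivided, and the bridge ends at the subdividing vertex. The resulting graph $\Gamma_n$ is simple, planar and $3$-regular, with $\beta=(6k+2)n+6$. Its components have bounded size.

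Give the index $i(e)=i$ to the edges of the $i$-th copy, to its caps and their bridges, and to the bridge leading to the next copy. As seen from an edge of index $i$, the copies $j<i$ are rooted at $z_k$ and the copies $j>i$ are rooted at $z_0$. All caps but at most one are rooted at their subdividing vertex; let $\vartheta_*$ be the variance of such a cap. Lemma~\ref{lem:split} gives, uniformly in $e$,
\[
\var(\omega_e)=i\,\vartheta_k+(n-i)\,\vartheta_0+2kn\,\vartheta_*+O(\sqrt n).
\]
Equivalently,
\[
\frac{\var(\omega_e)}\beta=\frac{i(e)}n\,w_-+\Big(1-\frac{i(e)}n\Big)w_++o(1),
\]
where
\[
w_-:=\frac{\vartheta_k+2k\vartheta_*}{6k+2},\qquad w_+:=\frac{\vartheta_0+2k\vartheta_*}{6k+2}.
\]
Here $w_->0$ by \eqref{eq:varB}, and $w_-<w_+$ by Proposition~\ref{prop:theta}.

Choose $e$ with probability $p_e$, which is proportional to $\ell_e$. If $i(e)/n\dto T$, then \eqref{eq:small} gives the limits in the theorem with $W=Tw_-+(1-T)w_+$. Rationally independent lengths are dense, so every distribution of $T$ on $[0,1]$ can be obtained. If the ratio of the lengths tends to $1$, then $T$ is uniform. If the ratio is bounded, every subsequential limit $T$ has a bounded density, and $W$ is not constant.
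\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
\emph{Step 1: a formula for the variance.} Since $X_\Theta\in\{-1,0,1\}$, its variance is the probability that $X_\Theta+1$ is even. By \eqref{eq:integer},
\[
(-1)^{X_\Theta+1}=\sgn\det Q_\Theta^\circ\,\prod_g\epsilon_g .
\]
Call $1/\sin\kappa_g$ the \emph{coupling} of the edge $g$. Eliminating a vertex of degree two, with diagonal entry $d$ and couplings $h_1,h_2$, divides the determinant by $d$ and produces one edge with coupling $h_1h_2/d$. The right side above is unchanged by this operation.

Eliminate $w$ and all the $z_j$ other than the root, and set the root value to $1$. Up to a constant, we obtain the form \eqref{eq:three} with $t=t_1+t_2$. Here $t_1,t_2$ are the couplings of the two short paths, and $a,b$ are those of the paths from the root to $u$ and to $v$. Hence
\[
(-1)^{X_\Theta+1}=\sgn(t_1t_2)\,\sgn(\Delta)\,\sgn(ab\,x_ux_v).
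\]
Adding $\pi$ to one phase on a path reverses the coupling of that path and leaves $D_u$, $D_v$ and the other couplings unchanged. We may therefore average over the signs of $b$, $t_1$ and $t_2$.

In the first case of \eqref{eq:average} we have $\sgn\Delta=\sgn(D_uD_v)$, and in the second we have $\Delta<0$. So the average of $\sgn(\Delta)\sgn(ab\,x_ux_v)$ over the sign of $b$ is $1-\one_{|t|>\alpha}-\one_{|t|>\gamma}$. Put $t_\pm:=\big||t_1|\pm|t_2|\big|$. Then $|t|=t_+$ if $t_1t_2>0$, and $|t|=t_-$ otherwise. Averaging over the sign of $t_1t_2$ gives
\begin{equation}\label{eq:triangle}
\frac12-\vartheta_r=\frac14\Big(P(t_-<\alpha<t_+)+P(t_-<\gamma<t_+)\Big).
\end{equation}
(Triangle inequalities of this kind also govern the non-symmetric magnetic critical points studied in \cite{ABG}.)

\emph{Step 2: the long paths.} Eliminate the $r$ interior vertices of the path from the root to $u$, starting next to the root. After $j$ steps, the initial part of the path has been replaced by one edge. Let $a_j$ be its coupling and $y_j$ its diagonal coefficient at the far end. Initially $a_0^2=1+y_0^2$, and $y_0$ is Cauchy. If $\zeta_j$ is the Cauchy variable at the next vertex and $\kappa$ is the next phase, then with $\Lambda=y_j+\zeta_j$,
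\[
a_{j+1}=\frac{a_j}{\sin\kappa\,(\cot\kappa+\Lambda)},\qquad y_{j+1}=\cot(\kappa+\arccot\Lambda).
\]
As in Lemma~\ref{lem:split}, all the $y_j$ and $\zeta_j$ are independent Cauchy variables. A direct computation gives $a_{j+1}^2/(1+y_{j+1}^2)=a_j^2/(1+\Lambda^2)$. With $y:=y_r$, it follows that
\[
|a|=\sqrt{1+y^2}\;e^{A_r},\qquad A_r:=\frac12\sum_{j<r}\log\frac{1+y_j^2}{1+(y_j+\zeta_j)^2}.
\]
The random walk $A_r$ is independent of $y$, and its steps have finite variance. Their mean is negative, because $y_j+\zeta_j$ is distributed as $2y_j$. In the same way $|b|=\sqrt{1+y'^2}\,e^{A'_{2k-r}}$, with independent copies $y'$ and $A'$.

The quantities $D_u-y$, $D_v-y'$, $t_1$ and $t_2$ depend only on the two short paths. Hence the first event in \eqref{eq:triangle} is $\{A_r-A'_{2k-r}\in J\}$, where $J$ is the interval with endpoints
\[
\log t_\pm-\log|D_v|-\frac12\log\frac{1+y^2}{1+y'^2}.
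\]
This interval is independent of both walks, and its distribution depends neither on $r$ nor on $k$. Its endpoints are integrable, since $\log|R|$ is integrable for every non-zero rational function $R$ of independent Cauchy variables. The second event in \eqref{eq:triangle} has the same description with $u$ and $v$ exchanged.

\emph{Step 3: comparison of the two roots.} Let $r=0$. By Chebyshev's inequality, $|A'_{2k}|\ge ck$ except with probability $O(1/k)$. By Markov's inequality, $J\subset(-ck,ck)$ except with probability $O(1/k)$. The second event is treated in the same way, so
\[
\tfrac12-\vartheta_0=O(1/k).
\]

Let $r=k$. Given the short paths, we can choose $y'$ so that $0<|D_v|/\sqrt{1+y'^2}<t_+$, and then $y$ so that $0\in J$. This is an open condition. So there is a $\delta>0$, independent of $k$, with $P\big((-\delta,\delta)\subset J\big)>0$. By Chebyshev's inequality, $A_k$ lies with probability at least $\frac12$ in a fixed union of $O(\sqrt k)$ disjoint intervals of length $\delta/2$. By the Cauchy--Schwarz inequality, $A_k$ and $A_k'$ fall in the same interval with probability at least $c/\sqrt k$. Hence
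\[
\tfrac12-\vartheta_k\ge c/\sqrt k .
\]
The proposition follows.
\end{proof}

\section{Bundles of parallel edges -- proof of Theorems~\ref{thm:few} and \ref{thm:variance}}

\subsection{One bundle}
Consider $n$ edges between $u$ and $v$ with independent uniform phases. The variables $t_i:=\tan(\kappa_i/2)$ are Cauchy. Put
\[
\eta_i:=\sgn t_i,\qquad S:=\sum_i\eta_i,\qquad Y=(Y^+,Y^-):=\frac1n\sum_i\big(t_i,\,1/t_i\big).
\]
Then
\begin{equation}\label{eq:bundle}
\sum_iq_i(x)=\frac n2\Big(Y^-(x_u-x_v)^2-Y^+(x_u+x_v)^2\Big),\qquad
\sum_i\epsilon_i(x)=\sgn(x_ux_v)\,S .
\end{equation}
So the eigenfunction depends on the bundle only through $Y$. The next lemma measures how much $Y$ reveals about $S$. We write $h(y):=2y/(1+y^2)$, which is minus the logarithmic derivative of the Cauchy density.

\begin{lem}\label{lem:bundle}
\begin{enumerate}
\item If $|\varphi|\le1$ and $\varphi$ is a function of $Y$ and the $\eta_j$, $j\ne i$, then $|\EE\,\eta_i\varphi|\le C\log(2n)/n$. Consequently, for real $\theta$,
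\begin{equation}\label{eq:conditional}
\EE\big|\EE[S\mid Y]\big|\le C\log(2n),\qquad
\EE\big|\EE[e^{i\theta S}\mid Y]-\cos^n\theta\big|\le C|\theta|\log(2n).
\end{equation}
\item Let $\zeta,\zeta'$ be independent Cauchy variables and $H:=h(\zeta)+h(\zeta')$. For every bounded measurable $\varphi$, as $n\to\infty$,
\[
\EE\varphi(Y)\to\EE\varphi(\zeta,\zeta'),\qquad
\frac{\EE[S\varphi(Y)]}{\log n}\to\frac2\pi\,\EE[H\varphi(\zeta,\zeta')].
\]
Finite products of these sequences of signed measures also converge on bounded measurable functions.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $n\ge4$. Let $Y'$ be $Y$ with the $i$-th term omitted, and let $z:=(|t_i|,1/|t_i|)/n$, so that $Y=Y'+\eta_iz$.

\emph{Step 1: smoothness of $Y'$.} Fix a smooth probability density $\rho$ supported in $(1,2)$. Consider the scales $R_j:=n2^{-j}$, where $j\ge0$ and $R_j\ge2$. On $(R_j,2R_j)$, the density of $|t|$ is at least $cR_j^{-2}\rho(\cdot/R_j)$. The same holds for $1/|t|$, and all these events are disjoint. We can therefore label the edges at random, independently of one another and of the signs, as follows. An edge receives each of the labels $j$ and $j'$ with probability $c/R_j$, and otherwise no label. Given the label $j$, the variable $|t|/R_j$ has density $\rho$. Given the label $j'$, the variable $1/(|t|R_j)$ has density $\rho$.

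Let $J$ be the least $j$ such that both $j$ and $j'$ occur among the edges other than $i$. The probability that a given $j$ fails is at most $2e^{-c2^j}$. So $J$ exists except with probability $O(e^{-cn})$, and $2^J$ has bounded moments of every order on the event that it exists.

On this event, condition on the labels, on the signs, and on all the $t_l$ except those of the first edges $l\neq i$ labeled $J$ and $J'$. With $R=R_J$, we have
\[
Y'=y_0+2^{-J}\Big(s_1+\frac1{R^2s_2},\;s_2+\frac1{R^2s_1}\Big),
\]
where $y_0$ and the signs of $s_1,s_2$ are fixed, and $|s_1|,|s_2|$ are independent with density $\rho$. The derivative of the map in parentheses differs from the identity by at most $\frac14$ in norm. So this map is a diffeomorphism of the relevant square, with uniformly bounded derivatives and inverse. The conditional density $p$ of $Y'$ is therefore supported in a set of bounded diameter, and
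\begin{equation}\label{eq:smooth}
\|\nabla p\|_1\le C2^J,\qquad\|p\|_\infty+\|\nabla p\|_\infty\le C8^J .
\end{equation}

\emph{Step 2: proof of (1).} We have $\EE\,\eta_i\varphi=\frac12\EE[\varphi(Y'+z)-\varphi(Y'-z)]$, with the other signs held fixed in $\varphi$. By \eqref{eq:smooth}, this is at most
\[
C\,\EE\min(1,|z|)+O(e^{-cn})\le C\log(2n)/n
\]
in absolute value. Summing over the edges gives the first bound in \eqref{eq:conditional}. The second follows from the identity
\[
e^{i\theta S}-\cos^n\theta=i\sin\theta\sum_{l=1}^n\eta_l\,e^{i\theta(\eta_1+\dots+\eta_{l-1})}\cos^{n-l}\theta .
\]

\emph{Step 3: proof of (2).} Call a sequence of signed measures \emph{tame} if, after removing a part of total variation $o(1)$, it is tight and has uniformly bounded densities and total variations. Products of tame sequences are tame. The densities of a tame sequence are weakly relatively compact in $L^1$, by the Dunford--Pettis theorem. So convergence of the Fourier transforms implies convergence on bounded measurable functions.

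The distributions of $Y$ form a tame sequence, by \eqref{eq:smooth} and because $Y^\pm$ are Cauchy. Next,
\[
\EE[S\varphi(Y)]=\frac n2\,\EE[\varphi(Y'+z)-\varphi(Y'-z)].
\]
The part of this measure on which $|z|>1$, or on which $J$ does not exist, has total variation $O(1)$. Since $n\,\EE[|z|\one_{|z|\le1}]=O(\log n)$, the rest has density and total variation $O(\log n)$, by \eqref{eq:smooth}. Its total variation outside the ball of radius $K+C$ is at most
\[
C\log n\cdot\EE\big[2^J\one_{|Y'|>K}\big]\le CK^{-1/2}\log n .
\]
So the second sequence is also tame.

For $\theta\in\R^2$, put $\chi:=(\theta_1t+\theta_2/t)/n$ with $t$ Cauchy. Treating $|t|>1$ and $|t|<1$ separately, we find
\[
\EE\cos\chi=1-\frac{|\theta_1|+|\theta_2|}n+o(1/n),\qquad
n\,\EE[\sgn(t)\sin\chi]=\frac2\pi(\theta_1+\theta_2)\log n+O(1).
\]
The two Fourier transforms therefore converge to $e^{-|\theta_1|-|\theta_2|}$ and $\frac{2i}\pi(\theta_1+\theta_2)e^{-|\theta_1|-|\theta_2|}$. These are the claimed limits, since $\EE[h(\zeta)e^{is\zeta}]=ise^{-|s|}$.
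\end{proof}

\subsection{Graphs with few bundles}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Fix $e$. Let $(Y_j,S_j)$ belong to the $j$-th bundle of non-bridge edges, with $e$ removed. Let $n_j$ be its size, and let $N:=\sum_jn_j$; empty bundles are discarded. At most $2r$ vertices lie on cycles, so $N=\beta+O(r)$. By Lemma~\ref{lem:split} and \eqref{eq:bundle},
\[
2\omega_e-\beta=-Z+O(r),\qquad Z:=\sum_js_jS_j,
\]
where $s_j=\pm1$ is the sign of the product of the values of $x$ at the ends of the bundle.

Let $\mathcal F$ be generated by the $Y_j$, the phases of the bridges other than $e$, and the choice among the $c_e$ values of $\kappa_e$. The $s_j$ are $\mathcal F$-measurable. Given $\mathcal F$, the $S_j$ are independent, and $S_j$ has its conditional distribution given $Y_j$. The $Y_j$ are independent. Hence \eqref{eq:conditional} gives
\[
\big|\EE e^{i\theta Z}-\cos^N\theta\big|\le C|\theta|\,r\log(2N),\qquad
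\big|\EE Z^2-N\big|\le Cr^2\log^2(2N).
\]
Take $\theta=\tau/\sqrt\beta$ with $\tau$ fixed, and use $r\log\beta=o(\sqrt\beta)$. It follows that $(2\omega_e-\beta)/\sqrt\beta$ converges to $\cN$, together with its variance, uniformly in $e$. The theorem follows from \eqref{eq:mixture}.
\end{proof}

\subsection{Variance above $\beta/4$}
Let $B(n,p,q)$ be the rooted component with vertices $o,u,v$ and root $o$, defined as follows. It has $n$ edges $ou$, $n$ edges $ov$ and $pn$ edges $uv$. There are $qn$ outgoing bridges at each of $u$ and $v$.

\begin{prop}\label{prop:triangle}
There are positive integers $n,p,q$ such that $B=B(n,p,q)$ satisfies $\var(X_B)>\beta(B)/4$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Take $k\ge3$ copies of this $B$, let their outgoing bridges be tails, and join each root by a bridge to one new vertex. As seen from any edge $e$, all copies but at most one are rooted at $o$. By Lemma~\ref{lem:split}, $\var(\omega_e)=k\var(X_B)+O(\sqrt k)$ uniformly in $e$. Also $\beta=k\beta(B)$. Let $k\to\infty$ and take $w=\var(X_B)/\beta(B)$.
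\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triangle}]
Fix a small rational $\varepsilon\in(0,1)$ and let $p=\varepsilon q$. We let $n\to\infty$ first, and then $q\to\infty$.

\emph{Step 1: reduction to two expectations.} Number the bundles $ou$, $ov$, $uv$ by $1,2,3$. Let $s_u,s_v$ be the signs of $x^B_u,x^B_v$. Then
\[
2X_B=\sig Q_B^\circ-Z,\qquad Z:=s_uS_1+s_vS_2+s_us_vS_3 .
\]
The sums of the $\zeta_g$ at $u$ and $v$ equal $qnP_u$ and $qnP_v$, where $P_u,P_v$ are independent Cauchy variables. By \eqref{eq:bundle}, the form $Q_B/(qn)$ is a function of $(Y_1,Y_2,Y_3,P_u,P_v)$ that does not depend on $n$. Since $|\sig Q_B^\circ|\le2$, the first bound in \eqref{eq:conditional} gives $4\var(X_B)=\EE Z^2+O(\log n)$. Also $\sum_j\EE S_j^2=\beta(B)+2$. By Lemma~\ref{lem:bundle}(2),
\begin{equation}\label{eq:logsq}
\frac{4\var(X_B)-\beta(B)}{\log^2n}\to\frac8{\pi^2}\,\EE\big[s_us_vH_1H_2+s_vH_1H_3+s_uH_2H_3\big].
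\end{equation}
On the right, each $Y_j$ is replaced by a pair $(\zeta_j,\zeta_j')$ of independent Cauchy variables, and $H_j:=h(\zeta_j)+h(\zeta'_j)$.

Up to a positive factor, $(x^B_u,x^B_v)$ is now given by \eqref{eq:solution} with
\[
a=\frac{\zeta_1+\zeta_1'}2,\quad b=\frac{\zeta_2+\zeta_2'}2,\quad
t=\varepsilon\,\frac{\zeta_3+\zeta_3'}2,\quad\delta:=\varepsilon\,\frac{\zeta_3'-\zeta_3}2,
\]
\[
D_u=P_u+\delta+\frac{\zeta_1'-\zeta_1}{2q},\qquad D_v=P_v+\delta+\frac{\zeta_2'-\zeta_2}{2q}.
\]
As $q\to\infty$, the last terms of $D_u$ and $D_v$ may be dropped, by dominated convergence. Integration by parts gives $\EE[H_1\mid a]=h(a)$ and $\EE[H_2\mid b]=h(b)$, and $a,b$ are Cauchy. By the symmetry between $u$ and $v$, the expectation in \eqref{eq:logsq} tends to $K_1+2K_2$, where
\[
K_1:=\EE[s_us_v\,h(a)h(b)],\qquad K_2:=\EE[s_v\,h(a)H_3].
\]
It suffices to show that $K_1\ge c\varepsilon$ and $K_2=o(\varepsilon)$ as $\varepsilon\to0$.

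\emph{Step 2: the term $K_1$.} By \eqref{eq:average},
\[
K_1=\EE\Big[|h(a)h(b)|\Big(\sgn(D_uD_v)\,\one_{|t|<\min(\alpha,\gamma)}+\one_{|t|>\max(\alpha,\gamma)}\Big)\Big].
\]
Given $a,b,t,\delta$, the variables $D_u$ and $D_v$ are independent Cauchy variables shifted by $\delta$. For such a variable $D$ and any $\lambda\ge0$, the expectation $\EE[\sgn(D)\one_{|D|>\lambda}]$ has the sign of $\delta$. The first indicator is $\one_{|D_u|>|ta/b|}\one_{|D_v|>|tb/a|}$, so the first term is non-negative.

The second indicator equals $1$ on the event
\[
|a|,|b|\in[1,2],\qquad|\zeta_3'|\le1,\qquad\varepsilon\zeta_3\in[2,4],\qquad|D_u|,|D_v|<\tfrac14 .
\]
This event has probability at least $c\varepsilon$, and $|h(a)h(b)|\ge\frac12$ on it. Hence $K_1\ge c\varepsilon$.

\emph{Step 3: the term $K_2$.} We have $s_v=\sgn(\Delta)\sgn(ta+D_ub)$. Averaging over the sign of $b$ gives
\[
K_2=\EE\big[(h(\zeta_3)+h(\zeta_3'))\,\Phi(\varepsilon\zeta_3,\varepsilon\zeta_3')\big],
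\]
where, with $t=(y+y')/2$ and $\delta=(y'-y)/2$,
\[
\Phi(y,y'):=\sgn(t)\,\EE\big[|h(a)|\,\one_{|D_u|<|ta/b|}\sgn(D_uD_v-t^2)\big].
\]
The function $\Phi$ is bounded by $1$ and is continuous where $t\ne0$. The average of the last sign over $P_v$ has absolute value
\[
\frac2\pi\big|\arctan(\delta-t^2/D_u)\big|\le|\delta|+|t^2/D_u|^{3/4}.
\]
Moreover, $P(|D_u|<|ta/b|)\le\EE|ta/b|^{1/2}\le C|t|^{1/2}$ and $\EE|D_u|^{-3/4}\le C$. Therefore
\begin{equation}\label{eq:Phi}
|\Phi(y,y')|\le C(|y|+|y'|)^{3/2}.
\end{equation}

Since $h$ is odd,
\[
\EE[h(\zeta_3')\Phi(\varepsilon\zeta_3,\varepsilon\zeta_3')]
=\EE\big[h(\zeta_3')\big(\Phi(\varepsilon\zeta_3,\varepsilon\zeta_3')-\Phi(\varepsilon\zeta_3,0)\big)\big].
\]
Fix $\lambda>0$, and note that $\varepsilon\zeta_3$ and $\varepsilon\zeta_3'$ have density at most $\varepsilon/y^2$. We split the expectation into three parts.
\begin{enumerate}
\item On $\{|\varepsilon\zeta_3'|>\lambda\}$ we have $|h(\zeta_3')|\le2\varepsilon/\lambda$. This event contributes $O(\varepsilon^2/\lambda^2)$.
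\item The event $\{|\varepsilon\zeta_3|\le\lambda,\ |\varepsilon\zeta_3'|\le\lambda\}$ contributes $O(\varepsilon\sqrt\lambda)$, by \eqref{eq:Phi}.
\item The rest contributes at most
\[
\varepsilon\int_{|y|>\lambda}\EE\big|\Phi(y,\varepsilon\zeta_3')-\Phi(y,0)\big|\,\frac{dy}{y^2},
\]
which is $o(\varepsilon)$ by dominated convergence.
\end{enumerate}
As $\lambda$ is arbitrary, the expectation is $o(\varepsilon)$. The term with $h(\zeta_3)$ is treated in the same way, so $K_2=o(\varepsilon)$.

Choose $\varepsilon$ so that $K_1+2K_2>0$. Then choose $q$, with $\varepsilon q$ an integer, so large that the limit in \eqref{eq:logsq} is positive. Every sufficiently large $n$ now has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB18} L.~Alon, R.~Band and G.~Berkolaiko, \emph{Nodal statistics on quantum graphs}, Comm. Math. Phys. 362 (2018), 909--948.

\bibitem{ABB} L.~Alon, R.~Band and G.~Berkolaiko, \emph{Universality of nodal count distribution in large metric graphs}, Exp. Math. 33 (2024), 301--335. Numbering follows arXiv:2106.06096.

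\bibitem{ABG} L.~Alon, G.~Berkolaiko and M.~Goresky, \emph{Smooth critical points of eigenvalues on the torus of magnetic perturbations of graphs}, arXiv:2505.17215.

\bibitem{AG23} L.~Alon and M.~Goresky, \emph{Morse theory for discrete magnetic operators and nodal count distribution for graphs}, J. Spectr. Theory 13 (2023); arXiv:2212.00830.

\bibitem{AG25} L.~Alon and M.~Goresky, \emph{Nodal count for a random signing of a graph with disjoint cycles}, J. Spectr. Theory 15 (2025), 1337--1365.

\bibitem{AMU} L.~Alon, D.~Mikulincer and J.~Urschel, \emph{Nodal count for orthogonally invariant ensembles}, arXiv:2511.02784.

\bibitem{BaGa} F.~Barra and P.~Gaspard, \emph{On the level spacing distribution in quantum graphs}, J. Stat. Phys. 101 (2000), 283--319.

\bibitem{Ber} G.~Berkolaiko, \emph{A lower bound for nodal count on discrete and metric graphs}, Comm. Math. Phys. 278 (2008), 803--819.

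\bibitem{BG} G.~Berkolaiko and S.~Gnutzmann, \emph{Quantum graph models of quantum chaos: an introduction and some recent applications}, arXiv:2604.12690.

\bibitem{BKW} G.~Berkolaiko, J.~P.~Keating and B.~Winn, \emph{No quantum ergodicity for star graphs}, Comm. Math. Phys. 250 (2004), 259--285.

\bibitem{BK} G.~Berkolaiko and P.~Kuchment, \emph{Introduction to Quantum Graphs}, Amer. Math. Soc., 2013.

\bibitem{BGS} G.~Blum, S.~Gnutzmann and U.~Smilansky, \emph{Nodal domains statistics: a criterion for quantum chaos}, Phys. Rev. Lett. 88 (2002), 114101.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Semi-classical measures on quantum graphs and the Gau{\ss} map of the determinant manifold}, Ann. Henri Poincar\'e 16 (2015), 347--364.

\bibitem{Fie} M.~Fiedler, \emph{Eigenvectors of acyclic matrices}, Czechoslovak Math. J. 25 (1975), 607--618.

\bibitem{GSW} S.~Gnutzmann, U.~Smilansky and J.~Weber, \emph{Nodal counting on quantum graphs}, Waves Random Media 14 (2004), S61--S73.

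\bibitem{KMW} J.~P.~Keating, J.~Marklof and B.~Winn, \emph{Value distribution of the eigenfunctions and spectral determinants of quantum star graphs}, Comm. Math. Phys. 241 (2003), 421--452.

\bibitem{Llo} P.~Lloyd, \emph{Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states}, J. Phys. C 2 (1969), 1717--1725.

\bibitem{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge Univ. Press, 2014.

\bibitem{VW} A.~W.~van der Vaart and J.~A.~Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.

\end{thebibliography}

\end{document}
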